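# Sharp thresholds for Brownian snails with removal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two Brownian SIR epidemics of Grimmett and Li in dimension $d\ge2$. In both models the epidemic dies out at large removal rates for every density $\lambda$ below the continuum percolation threshold $\lambda_c$. For the delayed model this solves Problem A of Grimmett and Li, and we find the exact blow-up of the critical removal rate: $\alpha_c(\lambda)\sim d^2\lambda_c^2/(2(\lambda_c-\lambda)^2)$. For both models we also prove that the transition is asymptotically sharp as $\lambda\to0$, and that it occurs at reproduction number one.

## 1. Introduction

### 1.1 The models

Fix $d\ge2$. Write $B(x,r)$ for the closed Euclidean ball, $B=B(0,1)$, and $|\cdot|$ for Euclidean norm or volume.

Place susceptible particles at the points $x_i$ of a Poisson process of intensity $\lambda$, and add an infected particle, the *root*, at the origin. Each particle has its own standard Brownian motion $W_i$ and its own rate-$\alpha$ Poisson process of *marks* in time. A susceptible particle is infected as soon as it is within distance $1$ of an infectious one. It is infectious from its infection time $b_i$ until its next mark, when it is removed for good.

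* In the **delayed model** its position is $X_i(t)=x_i+W_i(t)-W_i(t\wedge b_i)$. Put $\kappa=1$.
* In the **diffusion model** its position is $X_i(t)=x_i+W_i(t)$. Put $\kappa=2$.

Let $\theta(\lambda,\alpha)$ be the probability that infinitely many particles are infected, and set
$$\alpha_-(\lambda)=\inf\{\alpha>0:\theta(\lambda,\alpha)=0\},\qquad \alpha_+(\lambda)=\sup\{\alpha>0:\theta(\lambda,\alpha)>0\}.$$

Let $\lambda_c$ be the critical intensity of the Gilbert graph, which joins Poisson points at distance at most $1$. For $\lambda>\lambda_c$ both models survive for all $\alpha$. For $\lambda<\lambda_c$ the mean size $\chi(\lambda)$ of the cluster of the origin is finite [MR, Ch. 3], and only finitely many particles are infected in bounded time ([B+], [HL, App. A], [SA1, §8]).

Let $\Sigma=W[0,T_\alpha]+B$ be the Wiener sausage up to an independent exponential time of rate $\alpha$, and let $V(\alpha)=\mathbb E|\Sigma|$. The *reproduction number*
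$$\mathcal R=\lambda V(\alpha/\kappa)$$
is the mean number of particles that the root would meet in an undisturbed susceptible population.

The function $u(z)=\mathbb P(z\in\Sigma)$ solves $\frac12\Delta u=\alpha u$ outside $B$. Solving in modified Bessel functions and integrating gives
$$V(\alpha)=|B|\left(1+\frac{d\,\mathrm K_{d/2}(\sqrt{2\alpha})}{\sqrt{2\alpha}\,\mathrm K_{d/2-1}(\sqrt{2\alpha})}\right).$$
In particular,
$$V(\alpha)=|B|\Big(1+\frac d{\sqrt{2\alpha}}+O(\alpha^{-1})\Big)\qquad(\alpha\to\infty),\tag{1.1}$$
and, as $\alpha\to0$,
$$V(\alpha)\sim\frac{2\pi}{\alpha\log(1/\alpha)}\quad(d=2),\qquad V(\alpha)\sim\frac{d(d-2)|B|}{2\alpha}\quad(d\ge3).\tag{1.2}$$

### 1.2 Previous results

Grimmett and Li [GL] proved that the delayed model has a critical value $\alpha_c=\alpha_-=\alpha_+\in(0,\infty]$. They also proved that both models die out when $\mathcal R<1$ [GL, Theorem 3.10(a) and proof of Theorem 4.1(b)]. Since $V>|B|$, this criterion needs $\lambda<1/|B|$. In the plane that means $\lambda<0.32$, whereas numerically $\lambda_c\approx1.44$.

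Their Problem A asks for a proof that $\alpha_c(\lambda)<\infty$ for all $\lambda<\lambda_c$. Problem B asks for survival in the diffusion model below $\lambda_c$. Problem C asks for a critical value in that model, which is not known to be monotone, and for the densities at which it is finite.

Hartarsky and Lichev [HL] proved extinction of the diffusion model for $d=1$. Dauvergne and Sly [DS] proved survival at small removal rates for its lattice analogue. Sepehri and Afshar [SA1] solved Problem B: for each fixed $\lambda$, $\theta(\lambda,\alpha)\to1$ as $\alpha\to0$. They also proved linear growth and herd immunity. These survival theorems hold for sufficiently small $\alpha$ and do not locate the threshold. To my knowledge Problem A has remained open, and $\mathcal R<1$ has remained the best extinction criterion for $d\ge2$.

### 1.3 New results

**Theorem 1 (delayed model near $\lambda_c$).** There are $C,\alpha_1<\infty$, depending only on $d$, such that for $\alpha\ge\alpha_1$ the delayed model satisfies
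$$\theta=0\ \text{ if }\ \mathcal R<\lambda_c|B|-C/\alpha,\qquad \theta>0\ \text{ if }\ \mathcal R>\lambda_c|B|+C/\alpha .$$
Consequently $\alpha_c(\lambda)<\infty$ if and only if $\lambda<\lambda_c$, and
$$\alpha_c(\lambda)=\frac{d^2\lambda_c^2}{2(\lambda_c-\lambda)^2}+O\Big(\frac1{\lambda_c-\lambda}\Big)\qquad(\lambda\uparrow\lambda_c).$$

**Theorem 2 (extinction in the diffusion model).** Let $\lambda<\lambda_c$ and $\chi'=\chi((\lambda+\lambda_c)/2)$. There is $C=C(d)$ such that, in the diffusion model, the expected number of particles ever infected is finite whenever
$$\alpha>C\,(\lambda_c-\lambda)^{-2}\,\chi'\log(2\chi').$$
In particular $\alpha_+(\lambda)<\infty$ for every $\lambda<\lambda_c$.

**Theorem 3 (sharp survival threshold in both models).** For each $\eta\in(0,1)$ there are $\alpha_0,\theta_0>0$, depending only on $d$ and $\eta$, such that
$$\theta(\lambda,\alpha)\ge\theta_0\qquad\text{whenever }\alpha<\alpha_0,\ \lambda<\lambda_c\text{ and }\mathcal R\ge1+\eta .$$
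Consequently, as $\lambda\to0$,
$$\alpha_-(\lambda)\sim\alpha_+(\lambda)\sim\begin{cases}2\pi\kappa\,\lambda/\log(1/\lambda),&d=2,\\ \tfrac12\kappa\, d(d-2)|B|\,\lambda,&d\ge3.\end{cases}$$

Theorems 1 and 2 give the optimal value $\underline\lambda=\lambda_c$ in Theorems 1.1 and 1.2 of [GL] for $d\ge2$. Theorem 3 replaces "sufficiently small $\alpha$" by an asymptotically optimal condition for survival, and gives the critical value of Problem C to leading order at low density. We do not prove that $\alpha_-=\alpha_+$ at a fixed density in the diffusion model.

Theorem 1 is proved with differential inequalities of Aizenman–Grimmett type [AG, FPR], sharpened by an exact first-order cancellation. Theorem 3 is a dynamic analogue of Penrose's spread-out limit [P]. Its proof uses two earlier ideas: the slowly advancing envelope around the infection from [DS], and the encapsulation of slow regions from [SS]. Section 4 gives a self-contained version of these.

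We use the Mecke formula and the Poisson form of Russo's formula [LP, Chs. 4 and 19]. Notation is local to each section. The constant $C$ may change from line to line and, in Sections 2 and 3, depends only on $d$.

## 2. Proof of Theorem 1

### 2.1 Directed percolation of grains

A *grain* is a set $K=\Gamma+B$, where $\Gamma$ is compact and contains $0$. Put $r(K)=\max_{z\in K}|z|-1$. For a law $\nu$ on grains, let $\omega$ be a Poisson process of pairs $(x,K)$ with intensity $\lambda\,dx\,\nu(dK)$. Add a root $(0,B)$, and draw an edge from $(x,K)$ to $(y,L)$ when $y\in x+K$. Let $\Theta(\lambda,\nu)$ be the probability that infinitely many vertices are reachable from the root. It is nondecreasing in $\lambda$.

Positivity of $\Theta$ is unaffected if the root is given a grain of law $\nu$ instead of $B$. One direction holds because every grain contains $B$. The other follows by applying the Mecke formula to the points located in $B$.

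Let $\nu_1$ be the law of $\Sigma$. By [GL, Proposition 3.3], the infected set of the delayed model is the set reachable from the root when every particle, including the root, has an independent grain of law $\nu_1$. So that model survives exactly when $\Theta(\lambda,\nu_1)>0$.

Let $\nu_0$ be the point mass at the centred ball of volume $V(\alpha)$. By scaling, its critical intensity is $\lambda_c|B|/V(\alpha)$. We compare $\nu_0$ with $\nu_1$.

Put $\varepsilon=\alpha^{-1/2}$. The law of $r(\Sigma)/\varepsilon$ does not depend on $\alpha$ and has an exponential tail. Under $\nu_0$ we have $r\le C\varepsilon$, by (1.1). Hence, for each fixed $A$ and all small enough $\varepsilon$,
$$\int r^je^{Ar}\,d\nu_i\le C\varepsilon^j\qquad(i=0,1;\ j=0,1,2).\tag{2.1}$$

From now on $\varepsilon$ is small, $\lambda\in[\lambda_c/2,2\lambda_c]$, and $\nu=\nu_t=(1-t)\nu_0+t\nu_1$ with $t\in[0,1]$. Partition space into cubic *cells* of diameter $1/2$. Let $\Lambda\supset B$ be a cube made of cells. No constant will depend on $\Lambda$, $\lambda$ or $t$.

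Let $f(\omega)$ be the indicator that some vertex outside $\Lambda$ is reachable from the root. Then $\mathbb Ef\downarrow\Theta$ as $\Lambda\uparrow\mathbb R^d$. Define
$$p(x,K)=\mathbb E[f(\omega+(x,K))-f(\omega)],\qquad \pi(K)=\int p(x,K)\,dx,\qquad \Pi=\int\pi\,d\nu .$$
Along a smooth curve $(\lambda_t,\nu_t)$, Russo's formula gives
$$\mathbb E_{\lambda_1,\nu_1}f-\mathbb E_{\lambda_0,\nu_0}f=\int_0^1\Big(\dot\lambda_t\,\Pi+\lambda_t\int\pi\,d(\nu_1-\nu_0)\Big)dt.\tag{2.2}$$
To justify this in infinite volume, restrict $\omega$ to a bounded window and let the window grow. Dominated convergence applies because $p(x,K)$ is at most the probability that $x$ is covered by $B$ or by the grain of a point in $\Lambda$. That probability is at most the integrable function $1_B(x)+2\lambda_c\int_\Lambda(\nu_0+\nu_1)\{M:x-w\in M\}\,dw$.

**Proposition 2.1.** There is $C_1=C_1(d)$ such that $\big|\int\pi\,d(\nu_1-\nu_0)\big|\le C_1\varepsilon^2\,\Pi$.

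*Proof of Theorem 1, given the proposition.* Apply (2.2) with $\lambda_t=\lambda_0e^{\pm C_1\varepsilon^2t}$ and let $\Lambda\uparrow\mathbb R^d$. For $\lambda_0\in[\frac34\lambda_c,\frac32\lambda_c]$ we obtain
$$\Theta(\lambda_0e^{-C_1\varepsilon^2},\nu_1)\le\Theta(\lambda_0,\nu_0)\le\Theta(\lambda_0e^{C_1\varepsilon^2},\nu_1).$$
So the critical intensity of $\nu_1$ is
$$\frac{\lambda_c|B|}{V(\alpha)}\big(1+O(\alpha^{-1})\big)=\lambda_c-\frac{d\lambda_c}{\sqrt{2\alpha}}+O(\alpha^{-1}).$$
This proves the first assertion. The right side tends to $\lambda_c$ and is strictly below $\lambda_c$ for large $\alpha$. Hence $\alpha_c(\lambda)<\infty$ exactly when $\lambda<\lambda_c$. Inverting, and using monotonicity in $\alpha$, gives
$$\alpha_c(\lambda)^{-1/2}=\frac{\sqrt2\,(\lambda_c-\lambda)}{d\lambda_c}+O\big((\lambda_c-\lambda)^2\big),$$
which is the stated expansion. ∎

### 2.2 Pivotal regions

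Let $\mathcal C(\omega)$ be the union of the sets $x+K$ over all vertices reachable from the root, including the root. Let $\mathcal D_0(\omega)$ be the set of locations of points of $\omega$ from which a path in $\omega$, possibly of length zero, leads outside $\Lambda$. Put $\mathcal D=\mathcal D_0\cup\Lambda^c$. When $f(\omega)=0$,
$$f(\omega+(x,K))=1\iff x\in\mathcal C(\omega)\text{ and }\big[x\notin\Lambda\text{ or }(x+K)\cap\mathcal D_0(\omega)\ne\emptyset\big].\tag{2.3}$$

Define the event
$$\mathrm{Piv}(U)=\{f=0,\ U\cap\mathcal C\ne\emptyset,\ U\cap\mathcal D\ne\emptyset\}.$$
It increases with $U$, and it has the following deletion property:
$$w+M\subset U\ \text{ and }\ \omega+(w,M)\in\mathrm{Piv}(U)\quad\Longrightarrow\quad\omega\in\mathrm{Piv}(U).\tag{2.4}$$
Indeed, adding $(w,M)$ changes $\mathcal C$ only if $w\in\mathcal C(\omega)$, and changes $\mathcal D$ only if $w+M$ meets $\mathcal D(\omega)$.

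**Lemma 2.2.** There is $C_0=C_0(d)$ such that, for all $R\ge1$,
$$\int\mathbb P\big(\mathrm{Piv}(B(x,R))\big)\,dx\le e^{C_0R}\,\Pi .$$

*Proof.* The set $\mathcal C$ is a union of unit balls, and a unit ball contains the cell of its centre. So on $\mathrm{Piv}(B(x,R))$ there are cells $Q,Q'\subset B(x,R+2)$ such that $Q\subset\mathcal C$, and $Q'$ either lies outside $\Lambda$ or meets $\mathcal D_0$.

There are at most $CR^{2d}$ possible pairs. Fix one, and a chain $Q=Q_1,\dots,Q_k=Q'$ of distinct, consecutively touching cells in $B(x,R+3)$, with $k\le CR$.

Independently of each other and of $\omega$, let $\mathbf z_j$ have a uniform location in $Q_j$ and a grain of law $\nu$. Put $\omega_0=\omega$. Let $\omega_j=\omega_{j-1}+\mathbf z_j$ if $Q_j$ is empty, and $\omega_j=\omega_{j-1}$ otherwise. Points in equal or touching cells are joined in both directions. So if $f(\omega)=0$ and $Q,Q'$ are as above, then $f(\omega_k)-f(\omega_0)=1$.

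The law of $\omega_{j-1}$ has density at most $(1+1/(\lambda|Q|))^{j-1}$ with respect to that of $\omega$. Therefore
$$\mathbb E[f(\omega_k)-f(\omega_0)]\le\sum_{j=1}^k\mathbb E[f(\omega_{j-1}+\mathbf z_j)-f(\omega_{j-1})]\le e^{CR}\int_{B(x,R+3)}\int p(z,K)\,\nu(dK)\,dz .$$
Sum over pairs and integrate over $x$. ∎

### 2.3 Proof of Proposition 2.1

**Step 1: linearisation in the grain.** Fix $K$ and write $r=r(K)$. Then $|K\setminus B|\le Cre^{Cr}$. Let
$$H_x=\{x\in\mathcal C(\omega),\ f(\omega+(x,B))=0\},\qquad Z=\#\big(\mathcal D_0\cap(x+(K\setminus B))\big).$$
By (2.3), $p(x,K)-p(x,B)=\mathbb P(H_x,\ Z\ge1)$. Also $0\le Z-1_{\{Z\ge1\}}\le Z(Z-1)$.

The event $H_x\cap\{Z\ge1\}$ implies $\mathrm{Piv}(x+K)$. The Mecke formula and (2.4) therefore give
$$\mathbb E[Z(Z-1);H_x]\le\lambda^2|K\setminus B|^2\iint\mathbb P\big(\mathrm{Piv}(B(x,2+r+r(L)+r(M)))\big)\,\nu(dL)\,\nu(dM).$$
By Lemma 2.2 and (2.1), the integral of this over $x$ is at most $Cr^2e^{Cr}\Pi$.

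Applying the Mecke formula to $\mathbb E[Z;H_x]$ now yields
$$\pi(K)=\pi(B)+\lambda\int_{K\setminus B}\psi(u)\,du+O(r^2e^{Cr}\Pi),\tag{2.5}$$
where
$$\psi(u)=\iint\mathbb P\big(G(x,x+u,L)\big)\,\nu(dL)\,dx$$
and $G(x,y,L)$ is the event that $\omega+(y,L)\in H_x$ and $y\in\mathcal D_0(\omega+(y,L))$.

On this event the added point $y$ leads out of $\Lambda$, so it is not reachable from the root, even with $(x,B)$ present. Hence
$$G(x,y,L)=H_x\cap\{y\notin\mathcal C(\omega+(x,B))\}\cap\{y\notin\Lambda\text{ or }(y+L)\cap\mathcal D_0(\omega)\ne\emptyset\}.\tag{2.6}$$
In particular $G(x,y,L)\subset\mathrm{Piv}(\{x\}\cup(y+L))$, and so
$$\psi(u)\le Ce^{C_0|u|}\,\Pi.\tag{2.7}$$

**Step 2: $\psi$ varies slowly.** Let $1<|u|,|u'|\le2$ and $\delta=|u-u'|\le1$. We claim that
$$|\psi(u)-\psi(u')|\le C(\delta+\varepsilon)\,\Pi.\tag{2.8}$$

Put $y=x+u$ and $y'=x+u'$. For a grain $M$ let
$$A_M=\{z:1-\delta\le|z|\le1+r(M)+\delta\}.$$
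This annulus has volume at most $C(\delta+r(M))e^{Cr(M)}$. If exactly one of two points at distance $\delta$ lies in $M$, then both lie in $A_M$.

Suppose that exactly one of $G(x,y,L)$ and $G(x,y',L)$ occurs. Then $\mathrm{Piv}(B(x,3+r(L)))$ occurs. Neither $y$ nor $y'$ lies in $x+B$, so (2.6) shows that one of the following also holds:

1. $y$ is within distance $\delta$ of $\partial\Lambda\cup\partial B$;
2. some $(w,M)\in\omega$ satisfies $y-w\in A_M\cup A_L$.

In case 1, the relevant set of $x$ has volume at most $C\delta$ in each unit ball. Also $\mathrm{Piv}(B(x,R))\subset\mathrm{Piv}(B(z,R+1))$ for every $z\in B(x,1)$. Averaging over $z$ and using Lemma 2.2 and (2.1) bounds the contribution to (2.8) by $C\delta\,\Pi$.

In case 2, the Mecke formula and (2.4) bound the probability by
$$\lambda\int(|A_M|+|A_L|)\,\mathbb P\big(\mathrm{Piv}(B(x,5+r(L)+2r(M)))\big)\,\nu(dM).$$
By Lemma 2.2 and (2.1), its integral over $x$ and $L$ is at most $C(\delta+\varepsilon)\Pi$. This proves (2.8).

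**Step 3: cancellation.** Put $u^*=(1+\varepsilon)u/|u|$. For $u\in K\setminus B$ we have $|\psi(u)-\psi(u^*)|\le C(r+\varepsilon)e^{Cr}\Pi$. This follows from (2.8) if $r\le1$, and from (2.7) otherwise. So (2.5) becomes
$$\pi(K)=\pi(B)+\lambda\int_{K\setminus B}\psi(u^*)\,du+O\big((r+\varepsilon)^2e^{Cr}\Pi\big).$$

Let $\bar\psi$ be the average of $\psi$ over the sphere of radius $1+\varepsilon$. Both $\nu_0$ and $\nu_1$ are rotation invariant, with mean grain volume $V(\alpha)$. Using (2.1),
$$\int\pi\,d\nu_i=\pi(B)+\lambda\,(V(\alpha)-|B|)\,\bar\psi+O(\varepsilon^2\Pi)\qquad(i=0,1).$$
Subtracting proves the proposition. ∎

## 3. Proof of Theorem 2

Consider the diffusion model. For $h>0$, join two particles if they come within distance $1$ during $[0,h]$. Let $\chi_h$ be the mean size of the root's cluster in this *contact graph*.

**Lemma 3.1.** If $\alpha>\chi_h/h$, then the expected number of particles ever infected is finite.

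*Proof.* Let $n(t)$ be the mean number of particles infected by time $t$, and $\iota(t)$ the mean number infectious at time $t$. Clearly $n(h)\le\chi_h$. We claim that
$$n(t+h)-n(t)\le\chi_h\,\iota(t).\tag{3.1}$$

A finite set $S$ containing the root is the set infected by time $t$ if and only if two conditions hold. First, the epidemic run on $S$ alone infects all of $S$ by time $t$. Second, no other particle meets an infectious particle of that epidemic by time $t$. The second condition says that the other particles avoid a set of trajectories determined by $S$.

By the multivariate Mecke formula, given $S$ with its entire trajectories and marks, the other particles form the original Poisson process restricted to the complement of that set. (For this stopping-set argument see also [HL, App. A] and [SA2, Lemma 3.1].) They are therefore dominated by a fresh copy of the stationary Poisson system.

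Each particle infected during $(t,t+h]$ is joined to a particle infectious at time $t$ by a path in the contact graph of $[t,t+h]$ whose other vertices are susceptible at time $t$. Let $\Phi(w)$ be the mean size of the root's cluster given that the root follows the path $w$. Then the left side of (3.1) is at most
$$\mathbb E\sum_{i\text{ infectious at }t}\Phi\big(W_i(t+\cdot)-W_i(t)\big).$$
This equals $\chi_h\iota(t)$ by the Markov property, which proves (3.1).

In particular $n(t)<\infty$ for all $t$. The mean number of removals by time $T$ is $\alpha\int_0^T\iota$, and this is at most $n(T)$. Integrating (3.1) gives
$$h\,(n(T)-\chi_h)\le\int_T^{T+h}n-\int_0^hn\le\frac{\chi_h}{\alpha}\,n(T).$$
So $n(T)\le\chi_h/(1-\chi_h/(\alpha h))$ for every $T$. ∎

**Lemma 3.2.** There is $c=c(d)>0$ such that $\chi_h\le C\chi'$ for $h=c(\lambda_c-\lambda)^2/\log(2\chi')$.

*Proof.* Let $\delta\le1/2$ be a small constant multiple of $\lambda_c-\lambda$, so that $\lambda(1+2\delta)^d\le(\lambda+\lambda_c)/2$. Put $m_i=\max_{[0,h]}|W_i|$, and give particle $i$ the weight $w_i=(2+m_i)^d$. Call $i$ *fast* if $m_i>\delta$ or $i$ is the root, and *slow* otherwise.

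Enlarge the contact graph by joining $i$ and $j$ whenever $|x_i-x_j|\le1+(m_i\vee\delta)+(m_j\vee\delta)$. The slow particles then form a Gilbert graph with mean cluster size at most $\chi'$.

Explore the root's cluster in rounds. In each round take the earliest discovered unprocessed fast particle $i$. Among the undiscovered particles, reveal its neighbours, the slow clusters of its slow neighbours, and the fast neighbours of those clusters.

Each elementary query reveals the marked Poisson process on a set determined by earlier queries. So before each round the undiscovered particles are conditionally dominated by a fresh Poisson process. By the Mecke formula and the independence of slow and fast particles, the round reveals on average at most $Cw_i\chi'$ slow particles. The fast particles it reveals have mean total weight at most $Cw_i\chi'q$, where for $h\le1$
$$q=\mathbb E[w_0^2;\,m_0>\delta]\le Ce^{-\delta^2/(Ch)}.$$

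For small $c$ we have $C\chi'q\le1/2$. Summing over generations, the fast particles of the cluster have mean total weight at most $2\mathbb Ew_0\le C$. Hence $\chi_h\le C\chi'$. ∎

The two lemmas prove Theorem 2.

## 4. A survival criterion without monotonicity

In this section distances on $\mathbb Z^d$ are measured in the supremum norm $\|\cdot\|$, and neighbours are sites at distance $1$. Let $\tau:\mathbb Z^d\to[0,\infty]$ be random, with $\tau(0)=0$, and assume:

**(H)** If $\tau(x)<\infty$, then some path of neighbours from $0$ to $x$ has $\tau\le\tau(x)$ throughout.

Call $x$ *$K$-fresh* if $\tau(x)\le\tau(z)+K\|x-z\|$ for all $z$. Taking $z=0$ shows that $\tau(x)$ is then finite. Call $x$ *bad* if it is $50$-fresh and has a neighbour $y$ with $\tau(y)>\tau(x)+1$.

**Proposition 4.1.** Let $r_0\ge1$ be an integer. Suppose that
$$\mathbb P\big(x_i\text{ is bad and }\lfloor\tau(x_i)\rfloor=u_i\text{ for all }i\le m\big)\le\epsilon^m$$
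for all $m$, all integers $u_i$, and all sites $x_i$ with $\|x_i\|\ge2$ and mutual distances greater than $r_0$. Then, with $C_*=C_*(d,r_0)$,
$$\mathbb P\big(\{\tau<\infty\}\text{ is finite, and no }x\text{ with }\|x\|\le1\text{ is bad}\big)\le C_*\epsilon .$$

*Proof.* Put $L_0=1$, $D_0=r_0$, and
$$L_{k+1}=500\cdot2^kD_k,\qquad R_k=2^{2k+7}L_{k+1},\qquad D_{k+1}=5R_k .$$
Then $L_k$ divides $D_k$ and $L_{k+1}$, and $\log R_k=O((k+1)^2)$.

Call $x$ *$0$-bad* if it is bad. Call it *$(k+1)$-bad* if within distance $R_k$ of $x$ there are two $k$-bad sites more than $D_k$ apart.

**Step 1: bad sites are sparse.** Suppose no site of norm at most $1$ is bad, and some $k$-bad site has norm at most $2D_k$. Unfolding the definition gives a binary tree whose $2^k$ leaves $x_i$ are bad sites. Two leaves whose last common ancestor is at level $j+1$ are at distance at most $4R_j$ and more than $r_0$. By freshness, the integers $u_i=\lfloor\tau(x_i)\rfloor$ satisfy
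$$0\le u_i\le50\|x_i\|,\qquad|u_i-u_{i'}|\le50\|x_i-x_{i'}\|+1.\tag{4.1}$$

To specify all pairs $(x_i,u_i)$, give the leftmost one and, at each internal node, the difference between the leftmost pairs of its two subtrees. The number of possibilities is at most
$$(CR_k)^{d+1}\prod_{j<k}(CR_j)^{(d+1)2^{k-j-1}}\le(C')^{2^k},$$
with $C'=C'(d,r_0)$. Summing over $k$, the probability of such a configuration is at most $\min\{1,\sum_k(C'\epsilon)^{2^k}\}\le2C'\epsilon$.

It remains to show that $\{\tau<\infty\}$ is infinite if, for every $k$, no $k$-bad site has norm at most $2D_k$. Assume this condition from now on.

**Step 2: envelopes.** Put $K_k=25(1+2^{-k})$, $v_k=2-2^{-k}$, and
$$\sigma_k(y)=\min_z\{\tau(z)+K_k\|y-z\|\}.$$
The function $\sigma_k$ is $K_k$-Lipschitz, and $\sigma_{k+1}\le\sigma_k\le\tau$. Call a minimiser $z$ a *parent* of $y$. Parents are $K_k$-fresh. We prove by induction:

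**(S$_k$)** If $x$ is $K_k$-fresh and not $k$-bad, then $\sigma_k(y)\le\tau(x)+v_kL_k$ whenever $\|y-x\|\le L_k$.

This suffices. Take $x=0$ and $\|y\|=L_k$. A parent of $y$ then has finite $\tau$ and lies within distance $2L_k/25$ of $y$, so $\{\tau<\infty\}$ is unbounded.

Statement (S$_0$) follows from the definition of a bad site. Assume (S$_k$). Call $y$ *regular* if it has a parent $z$ for $\sigma_k$ that is not $k$-bad. For regular $y$ and $\|y'-y\|\le L_k$,
$$\sigma_k(y')\le\sigma_k(z+y'-y)+K_k\|y-z\|\le\sigma_k(y)+v_kL_k.\tag{4.2}$$

Let $x$ be $K_{k+1}$-fresh and not $(k+1)$-bad. If $z$ is a parent of a site $y$, then
$$\tau(x)-K_{k+1}\|x-z\|+K_k(\|x-z\|-\|x-y\|)\le\sigma_k(y)\le\tau(x)+K_k\|x-y\|.$$
Hence
$$\|x-z\|\le2^{k+3}\|x-y\|.\tag{4.3}$$

**Step 3: irregular sites are confined.** We claim that the irregular sites within distance $L_{k+1}$ of $x$ all lie in one cube of radius $2D_k$.

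If there is such a site, let $w$ be one of its parents. Then $w$ is $k$-bad. Put
$$\mathcal Q=\{z:\|z-w\|\le D_k\},\qquad\mathcal S=\{z:\|z-w\|=2D_k\},\qquad t_0=\min_{\mathcal Q}\tau<\infty .$$
By (4.3), applied twice, all parents of sites of $\mathcal S$ lie within distance $R_k$ of $x$. So do all parents of sites within distance $L_{k+1}$ of $x$. Since $x$ is not $(k+1)$-bad, any of these parents that is $k$-bad lies in $\mathcal Q$.

A site of $\mathcal S$ with $\sigma_k<t_0+25D_k$ has no parent in $\mathcal Q$, and is therefore regular. Since $\|w\|>2D_k$, (H) gives a site of $\mathcal S$ with $\sigma_k\le\tau\le t_0$.

Because $d\ge2$, any two faces of $\mathcal S$ meet or both meet a third. So every site of $\mathcal S$ can be reached from this one by at most $12D_k/L_k$ jumps within $\mathcal S$, each of length at most $L_k$. Apply (4.2) jump by jump. Every site encountered has $\sigma_k\le t_0+24D_k$ and so is regular. Thus no site of $\mathcal S$ has a parent in $\mathcal Q$.

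A parent of $y$ is also a parent of every site on a geodesic from it to $y$. So no site at distance more than $2D_k$ from $w$ has a parent in $\mathcal Q$. This proves the claim.

**Step 4: conclusion.** Let $\|y-x\|\le L_{k+1}$. Follow a geodesic from $x$ to $y$ in jumps of length $L_k$, the last possibly shorter. At most $5D_k/L_k$ jumps start at irregular sites, and each of these increases $\sigma_k$ by at most $50L_k$. Using (4.2) for the others,
$$\sigma_{k+1}(y)\le\sigma_k(y)\le\tau(x)+v_kL_{k+1}+250D_k=\tau(x)+v_{k+1}L_{k+1}.$$
This is (S$_{k+1}$). ∎

## 5. Proof of Theorem 3

We treat both models together. In this section $C$ depends only on $d$ and $\eta$.

### 5.1 Scaling and blocks

Multiply times by $\alpha$ and lengths by $\varrho=\sqrt\alpha$. The Brownian motions remain standard, marks have rate $1$, and the contact distance is $\varrho$.

Let $c_\varrho=\varrho^dV(\alpha/\kappa)$. This is the mean volume of the $\varrho$-sausage of $\sqrt\kappa\,W$ up to an exponential time of rate $1$. The rescaled intensity is
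$$\mathcal R/c_\varrho\ \ge\ n:=(1+\eta)/c_\varrho ,$$
and $n\to\infty$ as $\varrho\to0$, by (1.2).

Let $q(z)$ be the probability that $z+\sqrt\kappa\,W$ hits $B(0,\varrho)$ by time $1$. It is radially nonincreasing, and
$$\int q\le e\,c_\varrho.\tag{5.1}$$
We also use the law of large numbers for the Wiener sausage (Kesten–Spitzer–Whitman for $d\ge3$, Le Gall for $d=2$; see [LG, Ch. VI]). In view of (1.2), it says that for fixed $t$,
$$\big|\sqrt\kappa\,W[0,t]+B(0,\varrho)\big|\big/c_\varrho\longrightarrow t\quad\text{in probability as }\varrho\to0.\tag{5.2}$$

Let $(\mathcal G_t)$ be the usual filtration generated by all initial positions, Brownian motions and marks. The *free path* of particle $i$ is $Y_i(t)=x_i+(\kappa-1)W_i(t)$. A particle follows its free path up to and including its infection time.

Put $\gamma=\eta/100$, and define $s$ by $n|B|s^d=\gamma$. For a large number $L$, put
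$$\ell=2\sqrt d\,L,\qquad T=L^{3/2},\qquad M=\lceil\exp(L^{5/4})\rceil .$$
We always choose $L$ first and $\varrho$ afterwards. For $x\in\mathbb Z^d$ define
$$Q_x=Lx+[-\tfrac L2,\tfrac L2]^d,\qquad O_x(r)=B(Lx,r\ell),\qquad\phi_x(z)=\big(1-|z-Lx|^2/\ell^2\big)_+^2 .$$

Let $t_x$ be the first time an infectious particle is in $Q_x$, and set $\tau(x)=t_x/T$. A chain of transmission from the root traces a path whose jumps have length at most $\varrho<1$. So (H) holds. Each particle covers a bounded set while infectious, so the epidemic survives if $\{\tau<\infty\}$ is infinite.

### 5.2 Growth in one time step

We use a time step $h$ and a partition of space into *fine cubes* of side $\delta$. Put
$$Z^x_k=\sum_{i\text{ infectious at time }kh}\phi_x(X_i(kh)).$$
Call step $k$ *favourable* for $x$ if $Z_k^x=0$, or if both of the following hold at time $kh$:

* $O_x(1)$ contains at most $M$ infectious particles;
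* each fine cube inside $O_x(2)$ contains at least $(1-4\gamma)n\delta^d$ susceptible particles at mutual distances at least $s$.

**Lemma 5.1.** There are $h,\delta,c,b>0$, depending only on $d$ and $\eta$, such that the following holds for large $L$ and then small $\varrho$. If step $k$ is favourable for $x$, there is a random variable $\Xi\le Z^x_{k+1}$ with
$$\mathbb E[\Xi\mid\mathcal G_{kh}]-(1+c)Z^x_k\ \ge\ b\operatorname{Var}(\Xi\mid\mathcal G_{kh}).$$
Given $\mathcal G_{kh}$, it depends only on the Brownian increments and marks, during this step, of the particles located in $O_x(2)$ at time $kh$.

*Proof.* If $Z_k^x=0$, take $\Xi=0$. Otherwise condition on $\mathcal G_{kh}$, shift the step to $[0,h]$, and write $\phi=\phi_x$. Let $z_i$ denote positions at the start of the step, and $W_i$ the subsequent increments.

Let $\mathcal I$ be the set of infectious particles in $O_x(1)$. Let $\mathcal J$ be the union, over the fine cubes in $O_x(2)$, of separated sets of susceptible particles as in the definition. Put $\zeta_i=z_i+W_i$ for $i\in\mathcal I$, and $\zeta_j=z_j+(\kappa-1)W_j$ for $j\in\mathcal J$. Say that $i$ and $j$ *meet* when $|\zeta_i-\zeta_j|\le\varrho$. Let $S_{ij}$ be their first meeting time in $[\gamma h,\infty)$.

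Put $r=\sqrt{\gamma/32}$. Call a particle *calm* if it has no mark in $(0,h]$, if $|W|<r/8$ on $[0,\gamma h]$, and if $|W-W(\gamma h)|<r/8$ on $[\gamma h,h]$. Fix $h\le1/4$ so small that two given particles are both calm with probability at least $1-\gamma$.

Let $A_{ij}$ be the event that $i$ and $j$ are calm and $S_{ij}\le h$. On this event $j$ is infected during the step, either by $i$ or earlier by another particle, and is still infectious at time $h$. In both models it is then within distance $r$ of $z_i$, provided $\varrho\le r/4$. So with $\underline\phi_i=\min_{B(z_i,r)}\phi$,
$$\Xi:=\sum_{i\in\mathcal I}1_{\{i\text{ has no mark in }(0,h]\}}\,\phi(\zeta_i(h))+\sum_{j\in\mathcal J}\max_{i\in\mathcal I}\underline\phi_i1_{A_{ij}}\ \le\ Z^x_{k+1}.$$

*Upper bounds on contacts.* We first show that
$$\sup_y\sum_{j\in\mathcal J}q(z_j-y)\le C.\tag{5.3}$$
For small $\varrho$ we have $s\le\delta$, so the balls $B(z_j,s/2)$ have bounded overlap. Boundedly many $z_j$ lie within distance $s$ of $y$. For each other $j$, the value $q(z_j-y)$ is at most the average of $q((z-y)/2)$ over $z\in B(z_j,s/2)$. By (5.1) the sum is at most $C+Cs^{-d}c_\varrho\le C$.

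Thus $\sum_j\mathbb P(S_{ij}\le h)\le C$. Given the paths of $i$ and $j$ up to $S_{ij}$, the displacements at that time of the other particles of $\mathcal J$ all have the same law. By (5.3) and the strong Markov property, on average at most $C$ of them meet $i$ during $[S_{ij},h]$. Ordering pairs of meeting times gives
$$\mathbb E\Big[\Big(\sum_j1_{A_{ij}}\Big)^2\Big]\le C.\tag{5.4}$$

*Lower bound on contacts.* By the Markov property at time $\gamma h$,
$$\mathbb P(A_{ij})=e^{-2h}\int g(z_j-z_i-z)F(z)\,dz .$$
Here $g$ is the density of $W_i(\gamma h)-(\kappa-1)W_j(\gamma h)$ restricted to the event that both particles obey the first displacement condition. It is continuous, compactly supported and independent of $\varrho$. The number $F(z)$ is the probability that, starting from relative position $z$, they obey the second displacement condition and meet during $[\gamma h,h]$.

By (5.2) and Fatou's lemma, for small $\varrho$,
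$$e^{-2h}\int g\int F\ge(1-\gamma)^3hc_\varrho .$$
By uniform continuity, fix $\delta\le d^{-1/2}$ so that
$$\sum_{\text{fine cubes }Q}\delta^d\inf_{y\in Q}g(y-v)\ge(1-\gamma)\int g\qquad\text{for all }v .$$
When $v=z_i+z$ and $F(z)>0$, all contributing cubes lie in $O_x(2)$. Hence
$$\sum_j\mathbb P(A_{ij})\ge(1-4\gamma)(1-\gamma)^4nc_\varrho h\ge(1+\eta-16\gamma)h.$$

Let $A'_{ij}\subset A_{ij}$ be the event that, in addition, $j$ meets no other particle of $\mathcal I$ during $[S_{ij},h]$. For fixed $j$ these events are disjoint. Since $S_{ij}\ge\gamma h$, the position of each $i'\ne i$ at that time has conditional density at most $C$. So (5.1) gives
$$\sum_j\mathbb P(A_{ij}\setminus A'_{ij})\le CMc_\varrho\le\gamma h$$
for small $\varrho$. Writing $P_t$ for the heat semigroup, we conclude that
$$\mathbb E\,\Xi\ge\sum_{i\in\mathcal I}\big[e^{-h}P_h\phi(z_i)+(1+\eta-17\gamma)h\,\underline\phi_i\big].\tag{5.5}$$

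*The mean.* The function $\sqrt\phi$ is $(2/\ell)$-Lipschitz. Therefore
$$\underline\phi_i\ge(1-\gamma)\phi(z_i)-\frac{4r^2}{\gamma\ell^2}=(1-\gamma)\phi(z_i)-\frac1{8\ell^2}.$$
The gradient of $\phi$ is Lipschitz, and almost everywhere
$$\tfrac12\Delta\phi=\ell^{-2}\big(4-(4+2d)\sqrt\phi\,\big)1_{O_x(1)}\ge\ell^{-2}\big(2\cdot1_{O_x(1)}-C\phi\big).$$
For large $L$ we have $P_t1_{O_x(1)}\ge1/4$ on $O_x(1)$ for all $t\le1$. It follows that
$$P_h\phi(z_i)\ge e^{-Ch/\ell^2}\Big(\phi(z_i)+\frac h{2\ell^2}\Big).$$

For large $L$, also $(e^{-h}-\gamma h)e^{-Ch/\ell^2}\ge1-(1+2\gamma)h\ge1/2$. Set aside $\gamma hP_h\phi(z_i)$ in (5.5) and insert these bounds in the rest. The terms in $\ell^{-2}$ have nonnegative sum, so
$$\mathbb E\,\Xi\ge\sum_i\big[\gamma hP_h\phi(z_i)+(1+(\eta-21\gamma)h)\phi(z_i)\big]\ge(1+c)Z_k^x+c\sum_i\big[P_h\phi(z_i)+\phi(z_i)\big],$$
where $c=\gamma h$.

*The variance.* By the Efron–Stein inequality, $\operatorname{Var}\Xi$ is at most the sum, over particles, of the mean squared change in $\Xi$ when that particle is deleted. Deleting $i\in\mathcal I$ changes $\Xi$ by at most $\phi(\zeta_i(h))+\underline\phi_i\sum_j1_{A_{ij}}$. Deleting $j\in\mathcal J$ changes it by $\max_i\underline\phi_i1_{A_{ij}}$. Since $\phi\le1$, (5.4) gives
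$$\operatorname{Var}\Xi\le C\sum_i\big[P_h\phi(z_i)+\phi(z_i)\big].$$
Take $b=c/C$. ∎

### 5.3 Four failure events

Put $r_0=\lceil32\sqrt d\,\rceil$, and call sites *separated* if their mutual distances exceed $r_0$. The balls $O_x(8)$ of separated sites are disjoint.

Fix $\epsilon\in(0,1)$. We define four types of failure and choose the parameters so that:

**(★)** A given type of failure occurs at all of $m$ given separated sites with probability at most $\epsilon^m$.

**Growth failure.** Let
$$U^x_k=\sum_{j<k,\ j\text{ favourable for }x}\big(Z^x_{j+1}-(1+c)Z^x_j\big),\qquad\mathsf G_x(a)=\{U^x_k\le-a\text{ for some }k\}.$$
We claim that for separated sites and any $a>0$,
$$\mathbb P\Big(\bigcap_{i\le m}\mathsf G_{x_i}(a)\Big)\le(1+ab)^{-m}.\tag{5.6}$$

We use the Dubins–Savage function $\Psi(u)=1/(1+bu_+)$ [DuS]. Suppose that $u>0$ and that a random variable $\xi$ has mean $\mu\ge b\operatorname{Var}\xi$. Put $v=1+b(u+\mu)$ and $y=b(\xi-\mu)$. Then
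$$\Psi(u+\xi)=\frac1{\max(1,v+y)}\le\frac1v-\frac y{v^2}+\frac{y^2}{v^2}.$$
For $v+y\ge1$ this follows from the identity $\frac1{v+y}=\frac1v-\frac y{v^2}+\frac{y^2}{v^2(v+y)}$. For smaller $y$ the quadratic is at least $1$. Taking expectations,
$$\mathbb E\,\Psi(u+\xi)\le\frac1v+\frac{b\mu}{v^2}\le\frac1{v-b\mu}=\Psi(u).$$

The variables $\Xi$ of separated sites are conditionally independent, and $\Psi$ is nonincreasing. Hence $\prod_i\Psi(a+U_k^{x_i})$, with each factor stopped when it reaches $1$, is a supermartingale. This proves (5.6). Fix $a\ge1$ with $(1+ab)^{-1}\le\epsilon$.

**Trials.** The next two failures are defined through *trials*. A trial starts at a stopping time $S$, possibly infinite, and is carried by a particle chosen $\mathcal G_S$-measurably. It observes that particle's subsequent Brownian increments and marks for a bounded time. It succeeds or fails according to a fixed rule with success probability $p$, and ends as soon as the outcome is decided.

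Suppose that no particle carries two of $N$ given trials at the same time. Then
$$\mathbb P(\text{all }N\text{ trials start and fail})\le(1-p)^N.\tag{5.7}$$
To see this, take for each trial the process that equals $1-p$ until $S$, and afterwards equals the conditional probability of failure. It is a bounded martingale. By martingale representation, its increments are stochastic integrals against the carrier's Brownian motion and compensated mark process, over the duration of the trial. Different trials therefore have zero quadratic covariation and no common jumps. Their product is a martingale, which gives (5.7).

**Arrival failure.** Let $\|x\|\ge2$. Put $J'=\lceil4a/c\rceil$, let $J>J'$, and assume $L\ge10J$. For $1\le j\le J$, start a trial when an infectious particle first lies in the shell
$$\{z:L-5j\le\|z-Lx\|\le L-5j+1\},$$
with that particle as carrier. Here and below, ties are broken by label. The trial succeeds if for time $h$ the carrier has no mark and stays at distance less than $1$ from its starting point. Its success probability $p$ depends only on $d$ and $h$.

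Let $\mathsf A_x$ be the event that at least $J-J'$ of these trials start and fail. The $1$-neighbourhoods of all the shells of separated sites are disjoint, so (5.7) applies. Fix $J$ so large that $\binom J{J'}(1-p)^{J-J'}\le\epsilon$. Then (★) holds.

If $t_x<\infty$, all $J$ trials start by time $t_x$. Each success produces a pair $(i,k)$, with $kh\le t_x+h$, such that $i$ is infectious and within distance $1$ of the shell at time $kh$. Different shells give different pairs, and $\phi_x\ge1/2$ at these positions. Hence
$$t_x<\infty\text{ and }\mathsf A_x\text{ does not occur}\quad\Longrightarrow\quad\sum_{kh\le t_x+h}Z_k^x\ge2a/c.\tag{5.8}$$

**Departure failure.** A particle becomes a *visitor* of $x$ when it is first infectious and in $O_x(3)$. Each of the first $M$ visitors starts a trial at that moment. The trial succeeds if, during the next $L$ time units, the carrier

* has no mark,
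* stays at distance less than $5\ell$ from its starting point, and
* passes within distance $L/2$ of every point within distance $4\ell$ of its starting point.

A successful carrier visits every $Q_y$ with $\|y-x\|\le2$ while infectious.

The success probability is at least $e^{-CL}$ for large $L$. Indeed, it suffices to have no mark and to stay within distance $L/4$ of a suitable path of bounded speed, and the Cameron–Martin formula gives the bound.

Let $\mathsf D_x$ be the event that all $M$ trials start and fail. Their carriers are distinct and remain in $O_x(8)$ during the trials. Since $Me^{-CL}\to\infty$, (5.7) gives (★) for large $L$.

**Environment failure.** Put $\Gamma=1000\sqrt d$. Call a non-root particle *steady at time $t$* if
$$|Y_i(t)-Y_i(t')|\le L\Big(1+\frac{t-t'}{\Gamma T}\Big)\qquad\text{for all }t'\in[0,t].$$
By time reversal and the formula for Brownian motion crossing a line, this fails with probability at most $2d\exp(-2L^2/(d\Gamma T))$. That is at most $\gamma$ for large $L$. So the free positions $Y_i(t)$ of steady particles form a homogeneous Poisson process of intensity at least $(1-\gamma)n$.

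For an integer $u$, let $\mathsf E_{x,u}$ be the following event. At some time $t=kh\ge0$ in $[(u-\Gamma)T,(u+2)T]$, some fine cube inside $O_x(2)$ fails to contain at least $(1-3\gamma)n\delta^d$ of these positions at mutual distances at least $s$.

In a Poisson process of intensity $(1-\gamma)n$, count the points of a fine cube with no other point within distance $s$. This count has mean at least $(1-2\gamma)n\delta^d$ and variance $O(n)$. The number of cubes and times involved does not depend on $\varrho$. So for fixed $L$ and small $\varrho$, we have $\mathbb P(\mathsf E_{x,u})\le\epsilon$ for all $x$ and $u$.

The event $\mathsf E_{x,u}$ depends only on those particles whose free paths are steady and in $O_x(2)$ at one of the listed times. Suppose that $|u-u'|\le50\|x-x'\|+1$. A path relevant to both $(x,u)$ and $(x',u')$ would force
$$\|x-x'\|-8\sqrt d\le1+\frac{50\|x-x'\|+\Gamma+3}{\Gamma},$$
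which is false for $\|x-x'\|>r_0$. So for separated sites with labels $u_i$ satisfying (4.1), these events depend on disjoint parts of the Poisson process of trajectories. They are independent, and (★) holds.

### 5.4 Every bad site has a failure

**Lemma 5.2.** Let $x$ be $50$-fresh, and put $u=\lfloor\tau(x)\rfloor$ and $t^*=t_x+T/2$. Suppose that $\mathsf E_{x,u}$ does not occur and that $x$ has fewer than $M$ visitors by time $t^*$. Then, for small $\varrho$, every step with $kh\le t^*$ is favourable for $x$.

*Proof.* Let $t=kh\le t^*$ and assume $Z_k^x>0$. Fewer than $M$ infectious particles are in $O_x(1)$, since all of them are visitors. One of them lies in a block $Q_z$ with $\|z-x\|\le2\sqrt d+1$. By freshness, $t\in[(u-\Gamma)T,(u+2)T]$.

Consider a particle that is steady at time $t$, with $Y_i(t)\in O_x(2)$. Suppose it was infected at time $t'=t-\beta T$, where $\beta\ge0$. Its position $Y_i(t')$ lies in a block $Q_z$ with
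$$\|z-x\|\le\tfrac32+4\sqrt d+\beta/\Gamma,\qquad t_z\le t'.$$
Freshness gives $\beta\le\frac12+50(\frac32+4\sqrt d+\beta/\Gamma)$, and hence $\beta\le\Gamma$. So $|Y_i(t')-Y_i(t)|\le2L\le\ell$, and the particle is a visitor.

Thus fewer than $M$ of these steady particles have been infected, and the others are at their free positions. For small $\varrho$ we have $M\le\gamma n\delta^d$. Each fine cube therefore retains the required number of separated susceptible particles. ∎

Under the hypotheses of Lemma 5.2, write $S_k=\sum_{j<k}Z_j^x$. Then
$$U_k^x=Z_k^x-Z_0^x-cS_k\quad\text{and}\quad Z_k^x<M\qquad\text{for }kh\le t^*.\tag{5.9}$$

**Sites away from the origin.** Let $x$ be $50$-fresh with $\|x\|\ge2$, and let $u$ and $t^*$ be as in Lemma 5.2. Suppose that none of $\mathsf G_x(a)$, $\mathsf A_x$, $\mathsf D_x$, $\mathsf E_{x,u}$ occurs. We show that $x$ is not bad.

Assume that $x$ has fewer than $M$ visitors by time $t^*$. By (5.8), $S_{k_0}\ge2a/c$ for $k_0=\lfloor t_x/h\rfloor+2$. For $k_0\le k\le t^*/h$, (5.9) gives $Z_k^x\ge cS_k-a\ge cS_k/2$. Hence
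$$Z_k^x\ge(1+c/2)^{k-k_0}.$$
At the last such $k$ the exponent is at least $L^{3/2}/(2h)-3$. For large $L$ this contradicts $Z_k^x<M$.

So there are at least $M$ visitors by time $t^*$, and one departure trial succeeds. Every neighbour $y$ of $x$ then has $t_y\le t^*+L\le t_x+T$. Thus $x$ is not bad.

Consequently, if $m$ separated sites of norm at least $2$ are bad with given labels $u_i$, then (4.1) holds and one type of failure occurs at $m/4$ or more of them. By (★) this has probability at most
$$4\cdot2^m\epsilon^{m/4}\le(8\epsilon^{1/4})^m .$$
So Proposition 4.1 applies, with $8\epsilon^{1/4}$ in place of $\epsilon$.

**The origin.** The origin is $50$-fresh and $Z_0^0\ge1$. Suppose that none of $\mathsf G_0(1/2)$, $\mathsf D_0$, $\mathsf E_{0,0}$ occurs.

If there were fewer than $M$ visitors by time $T/2$, (5.9) would give $Z_k^0\ge cS_k\ge c(1+c)^{k-1}$ for $1\le k\le T/(2h)$. This is again a contradiction. Hence $\tau(y)\le1$ for all $\|y\|\le2$, and no site of norm at most $1$ is bad.

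Combining this with (5.6) and Proposition 4.1,
$$1-\theta(\lambda,\alpha)\le\frac1{1+b/2}+2\epsilon+8C_*\epsilon^{1/4}.$$
Here $b$ depends only on $d$ and $\eta$, and $C_*$ only on $d$. Choose $\epsilon$ so that the right side is less than $1$. Then choose $a$, $J$, $L$ and the upper bound on $\varrho=\sqrt\alpha$, in that order. None of these choices depends on $\lambda$. This proves the first assertion of Theorem 3.

**The asymptotics.** Fix $\eta$. For small $\lambda$, the condition $\lambda V(\alpha/\kappa)\ge1+\eta$ forces $\alpha<\alpha_0$, and so implies survival. By [GL], the condition $\lambda V(\alpha/\kappa)<1$ implies extinction. Since $V$ is continuous and decreasing, both $\alpha_-(\lambda)$ and $\alpha_+(\lambda)$ lie between the solutions of $\mathcal R=1+\eta$ and $\mathcal R=1$. Apply (1.2), let $\lambda\to0$, and then let $\eta\to0$. ∎
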